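# Exact Stability Threshold for Quantum Droplets in the Cubic–Logarithmic Klein-Gordon Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear stability of all ground-state droplets of the three-dimensional Klein-Gordon equation with competing cubic and logarithmic interactions. No profile ansatz or small parameter is used. A repulsive logarithm supports no spherical droplet. For an attractive logarithm and a repulsive cubic term, there is one droplet for each admissible frequency. If the field potential is nonnegative, every droplet is orbitally stable. Otherwise there is exactly one critical frequency, with stability above it and instability at and below it. The classification follows from a new inequality for the particle-number curve, $N\ddot N<3\dot N^2$, which we prove by radially displacing the condensate density.

## 1. Introduction

A Bose–Einstein condensate (BEC) usually spreads once its trap is removed. Quantum droplets instead remain bound through a balance of attraction and repulsion [2]. Logarithmic nonlinearities give a simple effective description of such self-binding [3]. In relativistic field theory the corresponding states are Q-balls [4].

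In Ref. [1], Hernández and Castellanos proposed a Klein-Gordon model with cubic and logarithmic terms for relativistic droplets. They reduced it to an equation for the width of a Gaussian and interpreted bounded numerical oscillations as evidence of stability. That reduction does not decide which droplets solve the field equation, or which of them withstand general perturbations.

The stability of a Q-ball is governed by the slope of its charge as a function of frequency [5, 6], and the difficulty is to find the sign of this slope. For the pure logarithm, the profile is an explicit Gaussian [7] and the linear stability threshold is known [8]. One-dimensional problems have also been treated, including periodic logarithmic waves [9] and quadratic–cubic interactions [10].

For the Schrödinger equation with a logarithm and a power, Ref. [11] constructs states of prescribed norm, and Ref. [12] proves uniqueness and nondegeneracy for a small attractive power. For two competing powers, Luo [14] and Hajaiej [15] proved monotonicity of the norm up to the mass-critical exponent, as conjectured in Ref. [13]. Monotonicity does not settle the relativistic problem, because the charge is a product of two factors that vary in opposite directions. Counting its turning points requires one more derivative.

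In this work we bound that derivative along the whole droplet branch and deduce the complete stability diagram of the ground states. We know of no earlier determination of this diagram with both interactions present. We use displacement of densities in the sense of McCann [16]. Luo [14] used the same radial flux variable to study the second variation of the action. The new steps here are the monotonicity of the displacement along the branch and the resulting estimate of the third variation.

## 2. Logarithmic Klein-Gordon Model of Self-Bound Condensates

### 2.1 Field equation and signs of the couplings

The model of Ref. [1] is
$$
\Big(\Box+\frac{m^2c^2}{\hbar^2}\Big)\Psi=\lambda|\Psi|^2\Psi-\beta\ln(\alpha|\Psi|^2)\Psi ,\qquad x\in\mathbb R^3,\quad \alpha>0. \tag{1}
$$
All signs below refer to this equation. The cubic term is attractive for $\lambda>0$, and the logarithm is repulsive for $\beta>0$.

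*For $\beta>0$ there is no nonzero radial standing wave of finite energy, whatever the value of $\lambda$.* Such a wave would have a profile solving $\Delta\phi+U'(|\phi|^2)\phi=0$, with $U(0)=0$ and $U'(\varrho)\sim\beta\ln(1/\varrho)$. For small $\varrho$ we have $U\ge\varrho$ and $3U\ge2\varrho U'$. Set
$$
Z=r^3(|\phi'|^2+U)+2r^2\operatorname{Re}\bar\phi\phi',\qquad\text{so that}\qquad Z'=r^2\big(|\phi'|^2+3U-2|\phi|^2U'\big).
$$
For large $r$, both $Z$ and $Z'$ are nonnegative, while finite energy makes $Z/r$ integrable. Hence $Z$, and with it $\phi$, vanishes for large $r$. Wherever $\phi$ is small, $r^4(|\phi'|^2+U)$ is nonnegative and nondecreasing. The zero therefore propagates inward, and $\phi\equiv0$.

The remaining competing case is $\beta<0$, $\lambda<0$, which we assume from now on. Measure lengths in units of $|\beta|^{-1/2}$ and times in units of $|\beta|^{-1/2}/c$, and put $\Psi=\sqrt{\beta/\lambda}\,u$. Then
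$$
u_{tt}-\Delta u+\nu u-u\ln|u|^2+|u|^2u=0,\qquad \nu=\frac{m^2c^2}{\hbar^2|\beta|}-\ln\frac{\alpha\beta}{\lambda}. \tag{2}
$$

### 2.2 Conserved quantities

Define $\mathcal N(u)=\|u\|_2^2$ and
$$
S_s(u)=\int\tfrac12|\nabla u|^2+W_s(u),\qquad W_s(u)=\tfrac12|u|^2\big(s+1-\ln|u|^2+\tfrac12|u|^2\big).
$$
With $s_*=\ln2-2$ we have $W_s\ge\frac12(s-s_*)|u|^2$, with equality at $|u|^2=2$. The energy and charge are
$$
E=\tfrac12\|u_t\|_2^2+S_\nu(u),\qquad Q=\operatorname{Im}\int\bar uu_t .
$$
Finite-energy states carry the distance
$$
\|u-v\|_{H^1}+\big\||u|^2\ln|u|^2-|v|^2\ln|v|^2\big\|_{L^1}+\|u_t-v_t\|_{L^2}. \tag{3}
$$

The Cauchy problem is globally solvable, as for the pure logarithm [17]. On any ball, and for fields bounded in $H^1$, the nonlinearities of $u$ and $v$ differ in $L^2$ by at most $C\epsilon\ln(e+1/\epsilon)$, where $\epsilon=\|u-v\|_{H^1}$. The linear energy estimate in truncated light cones and Osgood's lemma then give a unique local solution. It is global by the local energy identity, since $W_\nu$ is bounded below.

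After adding a multiple of $|u|^2$, the energy density controls all its terms in absolute value. Gronwall's inequality therefore keeps the energy finite and excludes flux at infinity. Thus $E$ and $Q$ are conserved, and $\mathcal N(u(t))$ is continuous.

### 2.3 Stability in terms of the chemical potential

A *droplet* is a finite-energy solution $u=e^{i\omega t}\phi(r)$ with $\phi>0$. Its chemical potential is $\hbar c\sqrt{|\beta|}\,\omega$, and by complex conjugation we may take $\omega\ge0$. With $s=\nu-\omega^2$ and $\rho=\phi^2$, the profile solves
$$
\Delta\phi=V\phi,\qquad V=s-\ln\rho+\rho. \tag{4}
$$
We write $N=\int\rho$, so that $Q=\omega N$, and $\langle f\rangle=N^{-1}\int\rho f$. Dots denote derivatives with respect to $s$.

A droplet is *orbitally stable* if all data sufficiently close to it in the distance (3) remain arbitrarily close for all time, up to translations and phase rotations. The perturbations need not be radial.

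**Theorem.** *A droplet exists if and only if $s<s_*$, and its profile $\phi_s$ is unique. The function $N(s)$ is smooth and satisfies*
$$
\dot N>N,\qquad N\ddot N<3\dot N^2 . \tag{5}
$$

1. *If $\nu\ge s_*$, every droplet is orbitally stable, and each charge $Q>0$ is carried by exactly one droplet.*
2. *If $\nu<s_*$, there is a unique $\omega_c\in(0,1/\sqrt2)$ such that the droplet is orbitally stable for $\omega>\omega_c$ and unstable for $0\le\omega\le\omega_c$. The charge attains its maximum $Q_c$ only at $\omega_c$. Each charge in $(0,Q_c)$ is carried by exactly two droplets, one stable and one unstable.*

*The mean density of the critical droplet satisfies $1-\langle\rho\rangle\le2\omega_c^2<1-\frac12\langle\rho\rangle$, and $\omega_c^2\to\frac12$ as $\nu\to-\infty$.*

Sections 3–5 contain the proof.

## 3. Methodology: Exact Droplet Profiles

We use the notation
$$
\psi=r\phi,\qquad q=-\frac{\phi'}{\phi},\qquad X=-\frac{\psi'}{\psi}=q-\frac1r,\qquad p=1-\frac\rho2 .
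$$

### 3.1 Existence and uniqueness

Let $A=S_s(\phi)$. Testing Eq. (4) against $\phi$ and $r\phi'$ gives
$$
A=\tfrac12N\langle p\rangle=\tfrac13\|\nabla\phi\|_2^2=-2\int W_s(\phi)\le(s_*-s)N. \tag{6}
$$
Hence $s<s_*$ is necessary.

For $s<s_*$ we follow Ref. [18] and minimize $\|\nabla u\|_2^2$ subject to $\int W_s(u)\le-1$. By rearrangement we may take $u$ nonnegative, radial and nonincreasing. Since $W_s\ge|u|^2-C|u|^6$, a minimizing sequence is bounded in $H^1$. The region where $W_s<0$ then stays in a fixed ball, so local compactness and Fatou's lemma give a minimizer. A dilation absorbs the Lagrange multiplier and yields a solution of Eq. (4).

Uniqueness for the radial initial value problem, by Osgood's criterion at $\phi=0$, gives $\phi>0$, $\phi'<0$ for $r>0$, and $V<0$ at the origin. Because the minimization has one constraint, the linearized operator
$$
L=-\Delta+V+2(\rho-1)
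$$
has at most one negative eigenvalue.

For uniqueness we use the theorem of Serrin and Tang [19]. Suppose $f$ is continuous, $f\le0$ on $(0,u_0]$, and $f$ is positive and $C^1$ on $(u_0,\infty)$, with $uf'/f$ nonincreasing there. Then $\Delta u+f(u)=0$ has at most one positive radial solution on $\mathbb R^3$ that tends to zero.

Here $f=-uV$. As a function of $\rho$, $V$ is strictly convex and negative on a single interval, which contains the maximum density of any droplet. On that interval,
$$
\frac{uf'}f=1+\frac{2(\rho-1)}V,\qquad \frac{d}{d\rho}\frac{\rho-1}{V}=\frac{V-(\rho-1)^2/\rho}{V^2}<0 .
$$
Given two droplets, continue $f$ beyond their larger maximum by the power law that matches it to first order. The theorem then shows that they coincide.

### 3.2 Shape of the profile

Since $V\to\infty$, both $\psi$ and $\psi'$ decay exponentially. We have $X'=X^2-V$ and $V'=2q(1-\rho)$. With $n=X'-p$, differentiation gives
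$$
(\psi^2X')'=-2q(1-\rho)\psi^2,\qquad (\psi^2n)'=-\frac{2p}{r}\psi^2. \tag{7}
$$
Both $\psi^2X'$ and $\psi^2n$ start at $\rho(0)$ and tend to zero. Their derivatives can change sign only from positive to negative. Thus
$$
X'>0,\qquad n>0. \tag{8}
$$

For large $r$ it follows that $X'\ge\frac12$ and $q\le2X$. Integrating the first equation in (7) from infinity then shows that $X'$ is bounded for large $r$. So $X$ is comparable to $r$, and $\rho$ has Gaussian decay. All boundary terms at infinity below vanish for this reason.

We use two elementary observations.

**(a)** If $y'-2Xy=O(r)$ and $\psi y$ is square integrable at infinity, then $y$ is bounded there. This follows by integrating $(\psi^2y)'$ from infinity. Applied to the successive derivatives of $X'=X^2-V$, it shows that all derivatives of $X$ are bounded for $r\ge1$.

**(b)** Suppose a function vanishes at both ends of an interval and is negative inside. Then its derivative cannot be a positive function times a decreasing function.

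For $k=q/r$, Eq. (4) gives
$$
(r^4\rho k')'=2r^4\rho k\,(k+\rho-1),\qquad \big(\rho(q'-p)\big)'=-2\rho k' .
$$
Observation (b) excludes a maximal interval on which $k'<0$. The second identity then yields
$$
q'\ge p. \tag{9}
$$

### 3.3 Linearized operator

The operator $L$ has compact resolvent. On radial functions, set
$$
\mathcal Lf=\phi^{-1}L(\phi f)=-f''+2Xf'+2(\rho-1)f .
$$
It is symmetric for the measure $\psi^2dr$, and
$$
\mathcal L1=2(\rho-1),\quad \mathcal L(rq)=2V,\quad \mathcal Lq=-\frac{2q}{r^2},\quad \mathcal LX=\frac{2(1-\rho)}r. \tag{10}
$$
The quadratic form of $L$ equals $-\|\nabla\phi\|_2^2$ on $r\phi'$, so $L$ has exactly one negative eigenvalue. The following sign argument is in the spirit of Kwong [20].

There is a unique $R>0$ for which the lowest Dirichlet eigenvalue of $L$ on $\{r>R\}$ is zero. Let $\phi z$ be its positive eigenfunction, continued inward as a solution of $\mathcal Lz=0$. Then $z<0$ on $(0,R)$. Otherwise a slightly smaller ball and its exterior would both carry negative directions of $L$.

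Green's identity on $(R,\infty)$ gives
$$
2\int_R^\infty\psi^2zV\,dr=-\psi^2rq\,z'\big|_{r=R}<0 .
$$
Since $V$ changes sign once, from negative to positive, $V<0$ at $R$.

Let $w=\lim_{r\to0}\psi^2z'\ge0$, which vanishes exactly when $z$ is regular at the origin. For smooth radial $f$ whose derivatives grow at most polynomially, Green's identity reads
$$
\int_0^\infty\psi^2z\,\mathcal Lf\,dr=-wf(0).
$$
In particular,
$$
\int_0^\infty\psi^2zV\,dr=0,\qquad \int_0^\infty\psi^2z(1-\rho)\,dr=\frac w2. \tag{11}
$$
We add a third observation.

**(c)** A convex function of $\rho$ that is negative at $r=0$ and zero at $r=R$ has the same sign as $z$ everywhere. Its integral against $\psi^2z$ is therefore positive.

Suppose $w=0$. Then $\rho(R)<1$, because $\mathcal L$ with Dirichlet conditions is positive on any ball where $\rho\ge1$. Choose $B>0$ so that $1-\rho+BV$ vanishes at $R$. This function decreases in $\rho$ on $(0,1]$, and it is negative where $\rho\ge1$ and $V<0$. It is thus negative at the origin, and (c) contradicts Eq. (11). Hence $w>0$, and $L$ has no radial kernel.

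To obtain smooth dependence on $s$, write $\phi_{s+\sigma}=\phi e^f$. Equation (4) becomes
$$
\mathcal Lf+\sigma=f'^2-\rho\,(e^{2f}-1-2f). \tag{12}
$$
For bounded continuous radial $F$, the solution of $\mathcal Lf=F$ is $O(r)$. This follows by comparison at large $r$ with $BX-\|F\|_\infty$, for $B$ large, using Eq. (10). By (a), $f'$ is bounded.

So $\mathcal L$ is an isomorphism from the radial functions with bounded $f'$ and bounded continuous $\mathcal Lf$ onto the bounded continuous radial functions. The right side of Eq. (12) is analytic on this space, since $\rho$ has Gaussian decay. The implicit function theorem and uniqueness show that the branch is smooth.

The response $\eta=\dot\rho/\rho$ satisfies
$$
\mathcal L\eta=-2,\qquad \eta=O(r).
$$
By (a), all its radial derivatives are bounded.

### 3.4 Convexity of the density response

We now prove that $\eta$ is a strictly convex function of $X$, that is,
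$$
\zeta'>0\quad\text{for }r>0,\qquad\text{where }\ \zeta=\frac{\eta'}{2X'}. \tag{13}
$$

*Step 1. There is no $r_1\ge0$ at which $\rho<1$, $\eta'=0$ and $(1-\rho)\eta\ge1$.*

Put $\vartheta=\eta'/q$ and $\Pi=\psi^2q^2\vartheta'$. Differentiating $\mathcal L\eta=-2$ and using Eq. (10), we find
$$
\Pi'=2\psi^2q^2\,(q'\vartheta-2\rho\eta).
$$
At such a point, $\eta>0$ and $\eta''\le0$. Hence $\vartheta\le0$ and $\Pi\le0$ there, and $\Pi<0$ immediately afterward. While $\Pi<0$, the function $\vartheta$ is negative and decreasing, so
$$
\eta(r)>\vartheta(r)\int_{r_1}^rq\ \ge\ \tfrac12\vartheta(r)\ln\frac1\rho .
$$
By Eq. (9), $q'>\frac12>\rho\ln(1/\rho)$ in this region, and therefore $\Pi'<0$. Thus $\Pi$ decreases forever, contradicting $\Pi\to0$.

*Step 2. The function $g=1+\eta(0)(\rho-1)$ is positive at the origin.*

Suppose not. Step 1 excludes $\rho(0)<1$, so $\rho(0)>1$ and $\eta(0)<0$. Since $\mathcal L(\eta-\eta(0))=-2g$, Green's identity gives $\int\psi^2zg=0$. Equation (11) then gives $\int\psi^2z=\eta(0)w/2<0$.

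The function $g$ increases with $r$, so
$$
0<\int\psi^2z\,\big(g-g(R)\big)=-g(R)\int\psi^2z .
$$
Hence $g(R)>0$. Choose $B>0$ so that $g+BV$ vanishes at $R$. This function is negative at the origin and orthogonal to $z$, contradicting (c).

*Step 3.* Set $G=X'\zeta'$ and $\theta=\eta-2q\zeta$. The equations for $\eta$ and $X$ give
$$
G=1-(1-\rho)\theta,\qquad
G'=-2q\rho\theta-\frac{2(1-\rho)\zeta}{r^2}+\frac{2q(1-\rho)}{X'}\,G .
$$
We have $\zeta(0)=0$, and $G(0)>0$ by Step 2. Suppose $G$ has a first zero. At that point $\zeta>0$ and $\theta=1/(1-\rho)$. If $\rho>1$ there, then $G'>0$, which is impossible. So $\rho<1$ and $G'<0$.

Beyond this point, as long as $\zeta\ge0$, the function $G$ stays negative and satisfies
$$
G'\le \frac{2q(1-\rho)}{X'}\,G .
$$
If this continued forever, $|G|$ would grow faster than any polynomial. Hence $\zeta$ reaches zero at a point where $G<0$. There $\eta'=0$ and $(1-\rho)\eta=1-G>1$, contradicting Step 1. This proves (13).

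## 4. Radial Displacement and the Particle-Number Curve

### 4.1 Displacement field

Let $h=\dot N/N=\langle\eta\rangle$, and define $\xi$ by
$$
\psi^2\xi=\int_0^r\psi^2(h-\eta)\,dr,\qquad\text{so that}\qquad \eta=h-\xi'+2X\xi. \tag{14}
$$
A change of $s$ thus consists of a uniform amplification at rate $h$ and a transport with velocity $\xi$. By (a), the smooth vector field $\boldsymbol\xi=\xi\,x/r$ is bounded together with all its derivatives. We write
$$
a=\xi',\qquad b=\xi/r,\qquad D=a+2b,\qquad \delta=b-a,\qquad \kappa=h-D .
$$

Differentiating Eq. (14) gives
$$
(\psi^2a)'=2\psi^2X'(\xi-\zeta).
$$
On a maximal interval where $a<0$, the function $\xi-\zeta$ would be decreasing by (13). Observation (b) excludes this. Consequently
$$
a\ge0,\qquad b\ge0,\qquad \kappa\le h. \tag{15}
$$
Moreover $a\not\equiv0$, since $\eta$ is not constant.

### 4.2 Effective action

Consider a path $\Phi_\sigma$ with $\Phi_0=\phi$, tangent $\dot\phi$, and norm $\mathcal N(\Phi_\sigma)=Ne^{h\sigma}$. It differs from the critical point $\phi_{s+\sigma}$ by $O(\sigma^2)$, so $S_{s+\sigma}(\Phi_\sigma)=A(s+\sigma)+O(\sigma^4)$. Since $\dot A=N/2$, the first three derivatives of $S_s(\Phi_\sigma)$ at $\sigma=0$ are
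$$
0,\qquad -\tfrac12hN,\qquad \tfrac12\big(\ddot N-3h^2N\big). \tag{16}
$$
For the two paths used in this paper, the derivatives of $\ln\Phi_\sigma$ grow polynomially and $\Phi_\sigma$ has uniform Gaussian decay. This justifies the expansion.

The first path is
$$
\Phi_\sigma^2(r+\sigma\xi)=\frac{e^{h\sigma}\rho(r)}{J},\qquad J=(1+\sigma a)(1+\sigma b)^2 .
$$
Its tangent is $\dot\phi$ by Eq. (14). With $\chi=(1+\sigma a)^{-1}$, a change of variables and one integration by parts give
$$
\|\nabla\Phi_\sigma\|_2^2=4\pi e^{h\sigma}\int\chi\,\big[(\psi\chi^{1/2})'\big]^2dr
=Ne^{h\sigma}\big\langle\tfrac12X'\chi^2+\tfrac14\chi'^2\big\rangle. \tag{17}
$$
Therefore $S_s(\Phi_\sigma)=Ne^{h\sigma}T(\sigma)$, where
$$
T=\Big\langle\frac{X'}{4(1+\sigma a)^2}+\frac{\sigma^2a'^2}{8(1+\sigma a)^4}+\frac{s+1-\ln\rho-h\sigma+\ln J}2+\frac{\rho\,e^{h\sigma}}{4J}\Big\rangle. \tag{18}
$$

Introduce the number
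$$
\tau=\tfrac12\big(h\langle p\rangle-1\big).
$$
Equations (6) and (17) give $\langle X'\rangle=3\langle p\rangle$. Next differentiate the identities $\|\nabla\phi\|_2^2=3A$ and $\int\rho^2=2N-4A$ with respect to $s$, computing the left sides along $\Phi_\sigma$. The result is
$$
\langle X'a\rangle=3\tau,\qquad \langle\rho\kappa\rangle=4\tau. \tag{19}
$$
By (8) and (15), $\tau>0$. Since $0<\langle p\rangle<1$, it follows that
$$
h>\frac1{\langle p\rangle}>1. \tag{20}
$$
This is the first inequality in (5).

Equation (16) gives
$$
T''(0)=h\tau,\qquad T'''(0)=\frac{\ddot N}{2N}-h^2\big(\tfrac12+\tau\big).
$$
Direct differentiation of Eq. (18) gives
$$
\begin{aligned}
T''(0)&=\big\langle\tfrac32X'a^2+\tfrac14a'^2-\tfrac12p(a^2+2b^2)+\tfrac14\rho\kappa^2\big\rangle,\\
T'''(0)&=\big\langle-6X'a^3-3aa'^2+p(a^3+2b^3)+\tfrac14\rho\kappa\big(\kappa^2+3a^2+6b^2\big)\big\rangle .
\end{aligned}
$$

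The weight $p$ can change sign. To remove it, multiply the second equation in (7) by $rb^j$ and integrate by parts. For $j=2$ and $j=3$ this gives
$$
\langle p(a^2+2b^2)\rangle=\langle X'a^2-n\delta^2\rangle,\qquad
\langle p(a^3+2b^3)\rangle=\langle X'a^3-n\delta^2D\rangle .
$$
We also have $\kappa^2+3a^2+6b^2=h^2-2\kappa D+2\delta^2$. Using Eq. (19), we arrive at two exact identities:
$$
h\tau=\big\langle X'a^2+\tfrac14a'^2+\tfrac12n\delta^2+\tfrac14\rho\kappa^2\big\rangle, \tag{21}
$$
$$
\frac{\ddot N}{2N}=h^2\big(\tfrac12+2\tau\big)+\tfrac12\langle\rho\kappa\delta^2\rangle-\big\langle5X'a^3+3aa'^2+n\delta^2D+\tfrac12\rho\kappa^2D\big\rangle. \tag{22}
$$
By (8) and (15), every term in the last bracket is nonnegative.

### 4.3 Bound on the second derivative

Apply Jensen's inequality with the positive weight $X'$. Its mean is $3(1+2\tau)/h$, so Eq. (19) gives
$$
\langle X'a^2\rangle\ge\frac{3h\tau^2}{1+2\tau},\qquad \langle X'a^3\rangle\ge\frac{3h^2\tau^3}{(1+2\tau)^2}. \tag{23}
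$$
Equation (21) then implies
$$
\langle\rho\kappa^2\rangle\le\frac{4h\tau(1-\tau)}{1+2\tau}. \tag{24}
$$

Next, since $rb'=-\delta$,
$$
r^2(\kappa^2-\delta^2)=\tfrac13\big[r^3(h-3b)^2\big]' .
$$
Integrating against the decreasing function $\rho^2$ shows that $\langle\rho\delta^2\rangle\le\langle\rho\kappa^2\rangle$. As $\kappa\le h$, we obtain $\langle\rho\kappa\delta^2\rangle\le h\langle\rho\kappa^2\rangle$.

Inserting these bounds in Eq. (22) gives
$$
\frac{\ddot N}{2h^2N}\le\frac12+2\tau+\frac{2\tau(1-\tau)}{1+2\tau}-\frac{15\tau^3}{(1+2\tau)^2}
=\frac32-\frac{1-6\tau^2+11\tau^3}{(1+2\tau)^2}.
$$
For $\tau\ge0$, the last numerator has minimum $89/121$, attained at $\tau=4/11$. Hence $\ddot N<3h^2N$, which completes the proof of (5).

### 4.4 Critical frequency

The slope of the charge is
$$
\frac{dQ}{d\omega}=N(1-2\omega^2h).
$$
It is negative exactly when $\Theta(s)<\nu$, where
$$
\Theta(s)=s+\frac1{2h(s)} .
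$$
The second inequality in (5) says that $\dot h<2h^2$, so $\dot\Theta>0$. Equations (6) and (20) give
$$
s<\Theta(s)<s+\min\{\tfrac12,\ s_*-s\}.
$$
Thus $\Theta$ is an increasing bijection of $(-\infty,s_*)$ onto itself. Also $Q\to0$ as $\omega\to\infty$, because $h>1$.

If $\nu\ge s_*$, the slope is negative along the entire branch. By Eq. (6), $Q\ge A/\sqrt{s_*-s}$, which diverges as $s\to s_*$ because $A$ is positive and increasing. So $Q$ takes each positive value once.

If $\nu<s_*$, the slope vanishes only at $s_c=\Theta^{-1}(\nu)$, that is, at $\omega_c^2=\nu-s_c=1/(2h(s_c))$. The charge increases from zero on $[0,\omega_c]$ and then decreases to zero. This proves the counting statements.

The upper bound on $\omega_c$ is Eq. (20). For the lower bound, Eqs. (19) and (21) and the Cauchy–Schwarz inequality give $16\tau^2\le4\langle\rho\rangle h\tau$, which is $h(1-\langle\rho\rangle)\le1$. Finally, the Gagliardo–Nirenberg inequality and Eq. (6) give $\langle\rho\rangle\le CN$. This tends to zero as $s\to-\infty$, so $\omega_c^2\to\frac12$ as $\nu\to-\infty$.

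## 5. Time Evolution of Perturbed Droplets

It remains to prove that a droplet is orbitally stable exactly when $2\omega^2h>1$. The logarithmic energy is not twice differentiable, so we argue directly instead of applying the general slope criterion.

### 5.1 Minimizers at fixed norm

Let $I(M)=\inf\{S_0(u):\mathcal N(u)=M\}$, which is finite. Following the method of Ref. [21], consider a sequence with $\mathcal N(u_j)\to M>0$ and $S_0(u_j)\to I(M)$. It is bounded in $H^1$, and $\int|u_j|^2\big|\ln|u_j|^2\big|$ is bounded.

Jensen's inequality gives $\int|u|^2\ln|u|^2\le\mathcal N\ln(\|u\|_4^4/\mathcal N)$, so $\|u_j\|_4$ stays away from zero. After translations, a subsequence therefore has a nonzero weak limit $u$.

If $\mathcal N(v)=\gamma M$ with $0<\gamma\le1$, dilating $v$ to norm $M$ shows that
$$
S_0(v)\ge\gamma I(M)+\tfrac12(1-\gamma^{2/3})\|\nabla v\|_2^2. \tag{25}
$$
The Brezis–Lieb lemma, which also holds for the logarithmic integral [22], gives $S_0(u_j)=S_0(u)+S_0(u_j-u)+o(1)$. Applying (25) to both terms forces $\mathcal N(u)=M$. Thus $u_j\to u$ in $L^2\cap L^4$. Lower semicontinuity shows that $u$ is a minimizer and that the convergence holds in the first two terms of (3).

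The symmetric decreasing rearrangement of $|u|$ is also a minimizer. It is therefore the droplet $\phi_s$ with $N(s)=M$, which is unique by (5). Since $\phi_s'<0$, the equality case of the Pólya–Szegő inequality [23] makes $|u|$ a translate of $\phi_s$. The equality $\|\nabla u\|_2=\|\nabla|u|\|_2$ makes its phase constant.

Consequently, minimizing sequences converge to the orbit of $\phi_s$, and
$$
I(N)=A-\tfrac12sN,\qquad I'(N)=-\tfrac12s .
$$

### 5.2 Stable regime

For a state with charge $Q$ and norm $M$, the energy decomposes as
$$
E=H_Q(M)+\big[S_0(u)-I(M)\big]+\tfrac12\Big\|u_t-\frac{iQ}Mu\Big\|_2^2,\qquad
H_Q(M)=I(M)+\frac{\nu M}2+\frac{Q^2}{2M}. \tag{26}
$$
The last two terms of $E$ are nonnegative. At a droplet, $Q=\omega N$ and
$$
H_Q'(N)=0,\qquad H_Q''(N)=\frac{2\omega^2h-1}{2hN}.
$$

If $2\omega^2h>1$, then $N$ is a strict local minimum of $H_Q$. Take solutions whose data converge to the droplet. Conservation of $E$ and $Q$, together with continuity of $M(t)$, forces $M(t)\to N$ uniformly in time. The last two terms in (26) then tend to zero uniformly. By Section 5.1, the distance to the droplet orbit tends to zero uniformly in time. This is orbital stability.

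### 5.3 Unstable regime

Now suppose $2\omega^2h\le1$. We use a virial argument of the type introduced in Ref. [6]. At equality a cubic term decides the outcome, as in Ohta's treatment of degenerate cases [24]. Radial perturbations will suffice.

We first need a coercivity estimate. For radial $v$ near the orbit with $\mathcal N(v)=N$,
$$
\inf_\theta\|v-e^{i\theta}\phi\|_{H^1}^2\le C\big[S_0(v)-I(N)\big]. \tag{27}
$$
If this failed, after phase rotations we would have $v_j=\phi+\epsilon_jy_j$ with
$$
\epsilon_j\to0,\qquad \|y_j\|_{H^1}=1,\qquad \operatorname{Im}\int\phi y_j=0,\qquad S_s(v_j)-S_s(\phi)=o(\epsilon_j^2).
$$
The Hessian of $W_s$ on $\mathbb C\setminus\{0\}$ is bounded below, and it is at least the identity near zero. Radial $H^1$ bounds make $v_j$ uniformly small outside a fixed ball. The first-order Taylor remainder of $W_s$ is thus at least $\frac12\epsilon_j^2|y_j|^2$ outside this ball and at least $-C\epsilon_j^2|y_j|^2$ inside it.

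Local compactness shows that a weak limit $y$ is nonzero. The constraints make $y$ orthogonal to $\phi$, and Fatou's lemma gives
$$
(L\operatorname{Re}y,\operatorname{Re}y)+\big((-\Delta+V)\operatorname{Im}y,\operatorname{Im}y\big)\le0 .
$$
Both forms, however, are positive on radial functions orthogonal to $\phi$. For $-\Delta+V$ this holds because $\phi$ is its ground state. For $L$ it holds because $L$ has one negative eigenvalue and no radial kernel, while $L\dot\phi=-\phi$ and $(L\dot\phi,\dot\phi)=-\dot N/2<0$. This contradiction proves (27).

Let $\Gamma_\sigma$ be the group generated by
$$
\mathcal D=\tfrac12h-\boldsymbol\xi\cdot\nabla-\tfrac12\operatorname{div}\boldsymbol\xi .
$$
It multiplies $\mathcal N$ by $e^{h\sigma}$, and $\mathcal D\phi=\dot\phi$. Fix $Q=\omega N$, let $E_*$ be the energy of the droplet, and define
$$
f_v(\sigma)=S_\nu(\Gamma_\sigma v)+\frac{Q^2}{2\mathcal N(\Gamma_\sigma v)} .
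$$
For $v=\phi$ this equals $S_s(\Gamma_\sigma\phi)+\omega^2N\cosh(h\sigma)$. Equations (16) and (5) give
$$
f_\phi'(0)=0,\qquad f_\phi''(0)=\tfrac12hN(2\omega^2h-1)\le0,\qquad f_\phi'''(0)=\tfrac12(\ddot N-3h^2N)<0. \tag{28}
$$

After a change of variables, $S_\nu(\Gamma_\sigma v)-e^{h\sigma}S_\nu(v)$ is a sum of quadratic terms in $(v,\nabla v)$ and a quartic term in $v$. Their coefficients are bounded and smooth in $\sigma$. So, near $\phi$, the first three derivatives of $f_v$ are Lipschitz in $v\in H^1$ and in the value $S_0(v)$.

Let $v$ be radial, close to the orbit, and of norm $N$, and put $\mathcal E=S_0(v)-I(N)\ge0$. By (27) and (28), there are constants $\gamma,\sigma_0>0$ such that
$$
f_v(0)=E_*+\mathcal E,\qquad f_v''(\sigma)\le C\sqrt{\mathcal E}-\gamma\sigma\quad(0\le\sigma\le\sigma_0). \tag{29}
$$

Take the initial data $u(0)=\Gamma_\epsilon\phi$ and $u_t(0)=iQu(0)/\mathcal N(u(0))$, with $\epsilon>0$ small. They have charge $Q$ and converge to the droplet as $\epsilon\to0$. By (28), their energy is $E_*-\varepsilon_0$ for some $\varepsilon_0>0$.

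Suppose the solution remains in a small fixed neighborhood of the orbit for all $t\ge0$. Being radial, it is then close to the phase rotations of $\phi$. By (26), its norm can never equal $N$. Hence $u(t)=\Gamma_\sigma v$ with $\mathcal N(v)=N$ and $0<\sigma<\sigma_0$, and $f_v(\sigma)\le E_*-\varepsilon_0$. From (29),
$$
\begin{aligned}
\sigma f_v'(\sigma)&=f_v(\sigma)-f_v(0)+\int_0^\sigma\sigma'f_v''(\sigma')\,d\sigma'\\
&\le-\varepsilon_0-\mathcal E+\tfrac12C\sqrt{\mathcal E}\,\sigma^2-\tfrac13\gamma\sigma^3\\
&\le-\varepsilon_0+\tfrac1{16}C^2\sigma^4-\tfrac13\gamma\sigma^3 .
\end{aligned}
$$
If $\sigma_0$ is chosen small, the right side is at most $-\varepsilon_0$. Therefore $f_u'(0)=f_v'(\sigma)\le-\varepsilon_0/\sigma_0$.

Finally, consider $\mathcal V(t)=\operatorname{Re}\int\bar u_t\,\mathcal Du$. The operator $\mathcal D-h/2$ is skew-symmetric, so Eq. (2) gives
$$
\frac{d\mathcal V}{dt}=\frac h2\Big(\|u_t\|_2^2-\frac{Q^2}{\mathcal N(u)}\Big)-f_u'(0)\ \ge\ \frac{\varepsilon_0}{\sigma_0}.
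$$
The identity holds for finite-energy solutions by mollification and a spatial cutoff, since $\Box u\in L^2_{\rm loc}$ and $\boldsymbol\xi$ is bounded with bounded derivatives.

But $\mathcal V$ is bounded near the orbit. The solution must therefore leave the fixed neighborhood, however small $\epsilon$ is. This completes the proof of the theorem. $\square$

## 6. Discussion

In the original parameters, every droplet is stable exactly when
$$
\frac{m^2c^2}{\hbar^2|\beta|}+2\ \ge\ \ln\frac{2\alpha\beta}{\lambda}.
$$
This is the condition that the field potential be nonnegative, and it includes the nonrelativistic regime, where the rest-mass term dominates. Under this condition the admissible chemical potentials are $\mu>\mu_*$, where
$$
\Big(\frac{\mu_*}{\hbar c}\Big)^2=\frac{m^2c^2}{\hbar^2}+|\beta|\Big(2-\ln\frac{2\alpha\beta}\lambda\Big).
$$
The nonrelativistic expansion of $\mu_*$ is the extremal chemical potential computed in Ref. [1]. That value is thus the endpoint of the exact branch, approached as $N\to\infty$.

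Two conclusions refine the picture in Ref. [1]. First, an attractive cubic term balanced by a repulsive logarithm does not bind a spherical droplet: the attraction must come from the logarithm. Second, stability is not universal. When the potential takes negative values, there is a maximal charge and an unstable branch. As $\nu\to-\infty$, the critical frequency approaches the Gaussian threshold of Ref. [8].

A Gaussian of variable width allows only displacements $\xi\propto r$. The exact displacement is bounded at infinity and is not of this form. The proof needs only its monotonicity, which is why it applies from nearly Gaussian droplets to arbitrarily large ones.

The analysis does not cover two attractive couplings, or the stability of nodal and rotating states. Orbital stability also does not imply that small oscillations are periodic or that they decay.

## 7. Conclusions

We have classified the ground-state droplets of the cubic–logarithmic Klein-Gordon equation with competing interactions, for all coupling strengths and frequencies. The inequality $N\ddot N<3\dot N^2$ shows that the charge has at most one turning point along the branch. Droplets on the decreasing part of the charge curve are stable under all small finite-energy perturbations. All others, including the critical droplet, are unstable.
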